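\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\epsilon}
\def\l{\lambda}
\def\I{\mathrm{i}}
\def\cH{{\cal H}}
\def\cE{{\cal E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large A note on the dyon spectrum of D6-brane systems}

\vskip 1.2cm
{\bf Abstract}
\end{center}
We determine the dyon charges of the eleven dimensional backgrounds ${\mathbb R}^{1,6}\times M$, where $M$ is any smooth toric ALF gravitational instanton. These are axisymmetric equilibria of Kaluza-Klein monopoles, with any number of centres and with or without supersymmetry. Each centre turns out to carry one world-volume gauge field, with exactly the coupling of an isolated D6-brane. We obtain the zero modes, their periods and the dyon energies in closed form, and deduce a sharp lower bound on the energy.

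\section{Introduction}

When D-branes are built by tachyon condensation, the D6-brane appears as a 't Hooft-Polyakov monopole \cite{hora}, so it should be able to carry electric charge. G\'omez and Manjar\'{\i}n \cite{gm} identified this charge in eleven dimensions, where the brane is a Kaluza-Klein monopole. Following the ten dimensional analysis of \cite{sen1,ghm}, they traced it to the normalizable 2-form of Taub-NUT space, which generates a circle of large gauge transformations of the 3-form $C$.

The extension to $n$ parallel D6-branes is known. Multi-Taub-NUT space has $n$ orthogonal normalizable harmonic 2-forms, one for each centre \cite{ruback,sen2,witten}. Their construction rests on the hyperk\"ahler structure. The tachyon picture, however, involves antibranes, and the lift of a brane-antibrane pair is the Euclidean Kerr metric \cite{sen3}, which has no such structure.

Without supersymmetry the modes can still be counted \cite{hhm,carron}, but the gauge couplings and dyon energies depend on the Hodge star, and they have been computed only case by case. With two centres, the bounded Killing vector supplies both modes \cite{eh,as,fra}. The furthest result we know is that of Baird and Kunduri \cite{bk}, who found the three modes of the Chen-Teo instanton and their periods.

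Meanwhile, Li and Sun \cite{ls} have shown that smooth non-supersymmetric solutions exist with any number of centres. Dunajski, Mason and Tod \cite{dmt} and Andersson, Dahl and Nilsson \cite{adn} have given explicit constructions of all toric instantons, in \cite{adn} through Hankel determinants of a positive measure on the centres. To our knowledge, the full set of normalizable modes has not been found on any non-supersymmetric solution with four or more centres.

The aim of this note is to solve the dyon problem for the whole toric class. For $n$ centres we shall prove the following.
\begin{enumerate}
\item[(i)] There are $n$ orthogonal modes, each with the norm of the Taub-NUT form, whose matrix of periods is triangular with unit diagonal. See (\ref{ortho}).
\item[(ii)] The modes, their periods and the dyon energies are given by the closed formulae (\ref{modes}), (\ref{periods}) and (\ref{spectrum}).
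\item[(iii)] Among the dyons that draw no charge from one chosen end of the symmetry axis, the lowest energy equals that of the unit dyon on a single BPS D6-brane. See (\ref{gap}).
\end{enumerate}
Our main tool is the recursion of Kinnersley and Chitre \cite{kc}, whose generating function obeys the linear system of Hauser and Ernst \cite{he}. The new observation is that this recursion preserves the finite dimensional space of normalizable modes. On the way we recover the number of modes and a Hankel description of the metric, for which we claim no novelty.

\section{Eleven Dimensional Description of D6-brane Systems}

We take the background ${\mathbb R}^{1,6}\times M$ with vanishing 4-form. Here $M$ is a smooth, complete, simply connected Ricci-flat four-manifold. It has an effective isometric $T^2$ action, with connected stabilizers and $n\geq1$ fixed points, the nuts. In Weyl-Papapetrou coordinates, which are global \cite{kl,adn}, the metric is
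\be\label{metric}
ds^2=e^{2\gamma}(d\rho^2+dz^2)+G_{jk}d\phi^jd\phi^k,\qquad
G_{jk}d\phi^jd\phi^k=V(d\tau+Wd\phi)^2+V^{-1}\rho^2d\phi^2 ,
\ee
with $(\phi^j)=(\tau,\phi)$. We orient $M$ by $dz\wedge d\rho\wedge d\tau\wedge d\phi$ and write $*$ for its Hodge star. On the half-plane $\rho\geq0$ we use $\star d\rho=dz$, $\star dz=-d\rho$. We also put $\e=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $G\e G=\rho^2\e$.

Let $\chi$ be the twist potential, $d\chi=\rho^{-1}V^2\star dW$, and regard $(\rho,z)$ as cylindrical coordinates on ${\mathbb R}^3$, with radius $r$. By ALF we mean the usual fall-off: $V-1$, $\chi$ and $\gamma$ are $O(1/r)$, and each of their first two derivatives gains a power of $1/r$. It follows that $W$ is bounded. The NUT charge may vanish, and the orbits of $\partial_\tau$ need not close. Twisted ends, which describe branes held in equilibrium by a Ramond-Ramond flux, are therefore included.

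A nut at which the M-theory circle acts with weights $(1,\pm1)$ is a D6 or an anti-D6-brane. Other weights give orbifold points or bolts in type IIA variables. Nothing below depends on the choice of that circle.

The nuts lie on the axis $\rho=0$ at $z_1<\dots<z_n$. They cut it into rods $I_0,\dots,I_n$, with $I_a$ just above $z_a$. Over $I_i$ lies a surface $\Sigma_i$, which is a sphere for $0<i<n$ and a cigar for $i=0,n$. Let $v_i$ be the $2\pi$-periodic Killing vector that vanishes on $\Sigma_i$, written as a column of components, and let $x_i=v_i^\phi$. Consecutive $v_i$ form a basis of the lattice of $T^2$, and the fall-off gives $|x_0|=|x_n|=1$. We can thus fix all signs by
\be\label{rods}
v_a^T\e\,v_{a-1}=\ell>0\quad(1\leq a\leq n),\qquad x_n=1 .
\ee
Then $v_{i-1}+k_iv_i+v_{i+1}=0$ for $0<i<n$, with integers $k_i$. We set $k_0=-x_1/x_0$ and $k_n=-x_{n-1}/x_n$, and define an $(n+1)\times(n+1)$ tridiagonal matrix by
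\be\label{Q}
Q_{ii}=k_i,\qquad Q_{i,i\pm1}=1,\qquad\mbox{so that}\quad Qx=0 .
\ee

In normal coordinates at the $a$-th nut, $v_a$ and $v_{a-1}$ rotate two orthogonal planes at unit speed. If $R_1,R_2$ are the radii in these planes, then $\ell\rho\simeq R_1R_2$ and $\ell(z-z_a)\simeq\frac12(R_2^2-R_1^2)$. Hence
\be\label{smooth}
|v_a|^2=2\ell(z_a-z)(1+o(1))\qquad\mbox{on $I_{a-1}$, as }z\to z_a .
\ee

The world-volume gauge fields arise by expanding $C$ in the space $\cH$ of square integrable harmonic 2-forms on $M$. It splits into subspaces $\cH^s$ on which $*=s=\pm1$, of dimensions $d_s$.

Any $F\in\cH$ is closed and co-closed. It is also $T^2$-invariant, because on a complete manifold Killing vectors of at most linear growth annihilate $L^2$ harmonic forms \cite[Theorem 3]{hitchin}. The functions $F(\partial_\tau,\partial_\phi)$ and $*F(\partial_\tau,\partial_\phi)$ are then constant, and they vanish at the nuts. Since $M$ is simply connected,
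\be
F=du_\tau\wedge d\tau+du_\phi\wedge d\phi ,
\ee
where the potential $u=(u_\tau,u_\phi)^T$ is smooth and invariant on $M$. The condition $*F=sF$ reads
\be\label{dual}
\rho\star du=s\,G\e\,du .
\ee

We first need the behaviour at infinity. Put $f=u_\tau$ and $\cE^s=V-s\chi$. Equation (\ref{dual}), its integrability condition and the norm become
\be\label{f}
du_\phi=Wdf+\frac{s\rho}{V}\star df,\qquad
\nabla^2f=\frac{\nabla\cE^s\cdot\nabla f}{V},\qquad
\|F\|^2=4\pi\ell\int_{{\mathbb R}^3}\frac{|\nabla f|^2}{V},
\ee
with $\nabla$ the flat derivative of ${\mathbb R}^3$. As $\nabla f$ is square integrable at infinity, interior elliptic estimates on balls of radius $r/2$ give $\nabla f=O(r^{-3/2})$. So $f$ has a limit, which we always set to zero. Now $\nabla^2f=O(r^{-7/2})$, and the Newtonian potential gives $f=O(1/r)$ and $\nabla f=O(r^{-2})$. Repeating this step with a source $O(r^{-4})$, we find, for some constant $\mu$,
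\be\label{decay}
f=\frac\mu r+O\Big(\frac{\log r}{r^2}\Big),\qquad
\nabla\Big(f-\frac\mu r\Big)=O\Big(\frac{\log r}{r^3}\Big),\qquad
du_\phi=O(1/r).
\ee

Since $v_i$ vanishes on $\Sigma_i$, the quantity $c_i=v_i^Tu$ is constant along $I_i$. We call the $c_i$ the rod values of $u$. In particular $u_\phi$ is bounded on $I_n$, and hence everywhere by (\ref{decay}). The only freedom left in $u$ is to add a multiple of the constant $u_0=(0,1)^T$, which shifts $c$ by a multiple of $x$.

At the $a$-th nut, $u=(c_a\e v_{a-1}-c_{a-1}\e v_a)/\ell$. It follows that the total change of $u$ along $I_i$ is $\ell^{-1}(Qc)_i\,\e v_i$. For the two infinite rods this is read off from the $\tau$ component, which vanishes at infinity. With a suitable orientation of $\Sigma_i$ we therefore have
\be\label{pair}
\int_{\Sigma_i}F=2\pi(Qc)_i,\qquad
\int_MF\wedge F'=4\pi^2\ell\oint u^T\e\,du'=4\pi^2\,c^TQc' .
\ee
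The contour is the boundary of the half-plane, and the arc at infinity drops out by (\ref{decay}). Taking $F'=*F$, we see that $F=0$ whenever $c$ is a multiple of $x$. Thus
\be\label{upper}
d_++d_-\leq n .
\ee

Let us now construct modes. Let $K_j$ be the 1-form dual to $\partial_j$. By Ricci-flatness $(1+s*)dK_j$ is closed, and we take its potential as the $j$-th column of a matrix $H^s$. Explicitly, $H^s=G+s\tilde G$ with $\rho\,d\tilde G=-G\e\star dG$. From $G\e G=\rho^2\e$ we get $d(\tilde G-\tilde G^T)=-2\e\,dz$. The integration constants can then be chosen so that
\be\label{H}
H^s-(H^s)^T=-2sz\e,\qquad H^s+(H^{-s})^T=2G-2sz\e,\qquad H^s_{\tau\tau}=\cE^s .
\ee
In particular $z$ is smooth on $M$. For a potential $u$ of $F\in\cH^s$, define $Ru$ by
\be\label{R}
d(Ru)=(z+sG\e)\,du+\frac s2\,dH^s\e\,u .
\ee
We claim that $Ru$ is again the potential of an element of $\cH^s$. There are three things to check.

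First, by (\ref{H}) the exterior derivative of the right hand side is $\frac s2(dH^{-s})^T\e\wedge du$. This vanishes, because its components are wedge products of 2-forms of opposite duality. Each term of (\ref{R}) also satisfies (\ref{dual}).

Second, the 2-form defined by (\ref{R}) equals
\[
zF+s(du_\phi\wedge K_\tau-du_\tau\wedge K_\phi)+\frac s2(1+s*)(u_\phi\,dK_\tau-u_\tau\,dK_\phi),
\]
which is smooth on $M$.

Third, by (\ref{dual}) and (\ref{H}) the $\tau$ component of (\ref{R}) is
\be
d(Ru)_\tau=d(zf)+\rho\star df+\frac s2\left(u_\phi\,d\cE^s-f\,dH^s_{\phi\tau}\right).
\ee
The first relation in (\ref{f}), applied to the first column of $H^s$, gives $dH^s_{\phi\tau}=O(1/r)$. So the bracket is $O(r^{-2})$. The first two terms cancel exactly for $f=1/r$, and by (\ref{decay}) what remains of them is $O(r^{-2}\log r)$. The norm in (\ref{f}) is therefore finite, which proves the claim.

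We fix the constants in $Ru$ by $(Ru)_\tau\to0$ and $c_0(Ru)=0$. Then $R$ is a linear operator on the $(d_s+1)$-dimensional space of potentials of $\cH^s$, which contains $u_0$. Using the adjugate matrix, put
\be
u^s(\l)={\rm adj}(\l-R)\,u_0=\l^{d_s}u_0+\l^{d_s-1}(R-{\rm tr}R)\,u_0+\dots
\ee
By (\ref{R}), the subleading coefficient has $\tau$ component $\frac s2(\cE^s-1)$. Since $(\l-R)u^s(\l)=\det(\l-R)\,u_0$ is constant on $M$, we have
\be\label{lin}
(\l-z-sG\e)\,du^s(\l)=\frac s2\,dH^s\e\,u^s(\l).
\ee

Let $X=\l-z-G\e$. Equations (\ref{H}) and (\ref{lin}) give
\[
d(Xu^+)=-\tfrac12(dH^-)^T\e\,u^+,\qquad (du^-)^T\e X=\tfrac12(u^-)^T\e\,(dH^-)^T\e .
\]
Hence the polynomial
\be\label{w}
w(\l)=u^-(\l)^T\e\,X\,u^+(\l)
\ee
does not depend on the point of $M$. Its coefficient of $\l^{d_++d_-+1}$ is zero, and the next one is $V-\frac12(\cE^+-1)-\frac12(\cE^--1)=1$. Evaluating $w$ at the $a$-th nut, where $G=0$, shows that it vanishes at $\l=z_a$. Together with (\ref{upper}) this forces
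\be\label{count}
d_++d_-=n,\qquad w(\l)=\prod_a(\l-z_a),\qquad
w'(z_a)=u^-(z_a)^T\e\,u^+(z_a)\big|_{{\rm nut}\ a}\neq0 .
\ee
From now on we write $d=d_+$. By (\ref{pair}) it is the number of positive eigenvalues of $Q$.

Now set $\l=z_a$ and write $z-z_a+\I\rho=r_ae^{\I\theta_a}$. Off the axis $X$ is invertible, and (\ref{lin}) for $s=-1$ reads $du^-=Uu^-$ with $U=-\frac12r_a^{-2}X\,dH^-\e$. By (\ref{count}), $u^\pm$ are not identically zero. As they solve linear systems, they vanish nowhere off the axis. So $w(z_a)=0$ means that $Xu^+=hu^-$ for some nonzero function $h$. Using (\ref{dual}) and ${\rm tr}(H^-\e)=-2z$, we find
\[
{\rm tr}\,U=r_a^{-2}(z_a-z+\rho\,\star)\,dz=-d\log r_a .
\]
Along any path off the axis, take a second solution $y$ of $dy=Uy$. The Wronskian $y^T\e u^-$ is proportional to $1/r_a$, whereas $y^T\e Xu^+$ is constant by the calculation that led to (\ref{w}). Therefore $h$ is proportional to $r_a$, that is
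\be\label{key}
(z_a-z-G\e)\,u^+(z_a)=\kappa_a\,r_a\,u^-(z_a)
\ee
on all of $M$, with a real constant $\kappa_a\neq0$.

Let $p_i^\pm(\l)$ be the rod values of $u^\pm(\l)$. Contracting (\ref{key}) with $v_i$ on $I_i$ gives
\be\label{signs}
\kappa_a\,p_i^-(z_a)=\begin{cases}+p_i^+(z_a),&i<a,\\ -p_i^+(z_a),&i\geq a.\end{cases}
\ee
Next contract (\ref{key}) with $v_a$ on $I_{a-1}$, where $G=\ell^{-2}|v_a|^2(\e v_{a-1})(\e v_{a-1})^T$. Divide by $r_a$ and let $z\to z_a$. By (\ref{smooth}), the limit is $p_a^+(z_a)-2p_{a-1}^+(z_a)=\kappa_ap_a^-(z_a)$. Combined with (\ref{signs}), this says
\be\label{b}
p_{a-1}^+(z_a)=p_a^+(z_a)\equiv b_a .
\ee
The last relation in (\ref{count}) is $\ell\,w'(z_a)=p_a^-p_{a-1}^+-p_{a-1}^-p_a^+=-2b_a^2/\kappa_a$, with all arguments equal to $z_a$. So $b_a\neq0$, and each nut has a positive weight
\be\label{nu}
\nu_a\equiv-\frac1{\kappa_aw'(z_a)}=\frac{\ell}{2b_a^2}>0 .
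\ee

We can now attach a mode $\omega_a$ to each nut. We define $\omega_a$ and $*\omega_a$ by the potentials
\be\label{y}
y_a=\frac{u^+(z_a)-\kappa_au^-(z_a)}{2b_a},\qquad
\tilde y_a=\frac{u^+(z_a)+\kappa_au^-(z_a)}{2b_a}.
\ee
By (\ref{signs}), the rod values of $y_a$ are
\be\label{P}
P_{ia}=0\quad(i<a),\qquad P_{ia}=p_i^+(z_a)/b_a\quad(i\geq a).
\ee
Those of $\tilde y_a$ are $p_i^+(z_a)/b_a$ for $i<a$ and zero for $i\geq a$. By (\ref{b}), $y_a$ has value $1$ on $I_a$, and $\tilde y_a$ has value $1$ on $I_{a-1}$.

The matrix $Q$ couples only neighbouring rods. So for $a\leq b$ the pairing (\ref{pair}) of $\tilde y_a$ with $y_b$ vanishes unless $a=b$, and in that case it has a single term. We conclude that the $\omega_a$ form a basis of $\cH$ with
\be\label{ortho}
\int_M\omega_a\wedge*\omega_b=4\pi^2\delta_{ab},\qquad
\int_{\Sigma_{a-1}}\omega_a=2\pi,\qquad \int_{\Sigma_i}\omega_a=0\quad(i<a-1).
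\ee
Gram-Schmidt would give some orthogonal basis with triangular periods for any metric. The content of (\ref{ortho}) is that the modes of unit flux all have the same norm, independent of the geometry.

Let $T_2$ be the membrane tension, and insert $C=(2\pi T_2)^{-1}\sum_aA^a\wedge\omega_a$ in the eleven dimensional action. The Chern-Simons term is cubic, so to quadratic order
\be\label{action}
S=-\frac1{2g^2}\sum_a\int dA^a\wedge*_7dA^a,\qquad g^2=2\kappa_{11}^2T_2^2=(2\pi)^4l_p^3 .
\ee
Since $l_p^3=g_sl_s^3$, this is the Born-Infeld coupling of an isolated D6-brane. This establishes (i).

\section{Charges of D6-brane Systems}

To compute the charges we need the $\omega_a$ explicitly. Off the axis, a potential $u$ is encoded in the complex function
\be
\hat u=u_\phi-Wu_\tau+\I\rho V^{-1}u_\tau ,
\ee
on which $G\e$ acts as multiplication by $\I\rho$. The functions $\alpha^\pm(\l)=\hat u^\pm(\l)$ are monic polynomials in $\l$ of degrees $d$ and $n-d$. In terms of them, (\ref{key}) becomes
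\be\label{alpha}
\kappa_a\alpha^-(z_a)=-e^{\I\theta_a}\alpha^+(z_a).
\ee
For a polynomial $p$ of degree less than $n$, Lagrange's formula says that $\sum_ap(z_a)/w'(z_a)$ is its coefficient of $\l^{n-1}$. Applying this to $\l^j\alpha^-(\l)$ gives
\be\label{orthpol}
\sum_a\nu_ae^{\I\theta_a}z_a^j\,\alpha^+(z_a)=\delta_{j,d-1},\qquad 0\leq j<d .
\ee
Define
\be\label{D}
m_l=\sum_a\nu_ae^{\I\theta_a}z_a^l-\delta_{l,2d-1},\qquad
D(\l;\theta)=\det\begin{pmatrix}m_0&\cdots&m_d\\ \vdots&&\vdots\\ m_{d-1}&\cdots&m_{2d-1}\\ 1&\cdots&\l^d\end{pmatrix}.
\ee
Let $\Delta(\theta)=\det(m_{j+k})_{0\leq j,k<d}$ be the coefficient of $\l^d$ in $D$. For $d=0$ we put $D=\Delta=1$.

Equation (\ref{orthpol}) states that the first $d$ rows in (\ref{D}) annihilate the coefficient vector of $\alpha^+$. Off the axis all $\nu_a\sin\theta_a$ are positive. The symmetric matrix $(m_{j+k})$ then has a positive definite imaginary part, so $\Delta(\theta)\neq0$ and
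\be
\alpha^+(\l)=D(\l;\theta)/\Delta(\theta).
\ee

On the rod $I_i$ we have $e^{\I\theta_a}=+1$ for $a\leq i$ and $e^{\I\theta_a}=-1$ for $a>i$. Write $D_i(\l)$ and $\Delta_i$ for the corresponding real determinants. The polynomials $p_i^\pm$ both have coefficient $x_i$ in degree $d_\pm$, and they obey (\ref{signs}). The same argument therefore shows that the moment rows on $I_i$ annihilate the coefficient vector of $p_i^+$. We claim that
\be\label{pD}
p_i^+(\l)=D_i(\l)/\Delta_n\qquad\mbox{for all }i .
\ee

On $I_n$ the measure is positive, so $\Delta_n>0$, and the claim follows from $x_n=1$. Suppose it holds on $I_a$. Passing to $I_{a-1}$ changes each moment row by a multiple of $(1,z_a,\dots,z_a^d)$. Hence $D_{a-1}(z_a)=D_a(z_a)=b_a\Delta_n\neq0$. The moment rows on $I_{a-1}$ thus have rank $d$, and $p_{a-1}^+$ is a multiple of $D_{a-1}$. By (\ref{b}) the multiple is $1/\Delta_n$, which completes the induction.

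Substituting in (\ref{y}) and (\ref{P}), we obtain the modes
\be\label{modes}
\hat y_a=\frac{1+e^{\I\theta_a}}2\;\frac{\Delta_n}{\Delta(\theta)}\;\frac{D(z_a;\theta)}{D_a(z_a)}
\ee
and their periods
\be\label{periods}
\frac1{2\pi}\int_{\Sigma_i}\omega_a=(QP)_{ia},\qquad P_{ia}=\frac{D_i(z_a)}{D_a(z_a)}\quad(i\geq a).
\ee

The weights $\nu_a$ are the parameters of the background itself. By (\ref{nu}) and (\ref{pD}) they satisfy the algebraic equations
\be\label{balance}
\Delta_i=x_i\Delta_n,\qquad 2\nu_aD_a(z_a)^2=\ell\,\Delta_n^2 .
\ee
Moreover, with $\zeta=z+\I\rho$ and with bars conjugating coefficients, (\ref{w}) reads
\[
2\I\rho V^{-1}w=(\l-\bar\zeta)\,\bar\alpha^+\alpha^--(\l-\zeta)\,\alpha^+\bar\alpha^- .
\]
Setting $\l=\zeta$, expanding in partial fractions and using (\ref{alpha}), we get
\be
V^{-1}=1+\sum_a\frac{\nu_a}{r_a}\left|\frac{D(z_a;\theta)}{\Delta(\theta)}\right|^2 .
\ee
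This is a Hankel formula for the metric of the kind found in \cite{adn}.

We turn to the dyons. Compactify the world-volume on a circle of length $L$ times a five-torus of volume ${\cal V}$. The collective coordinates are the Wilson lines $\vartheta^a=\oint A^a$ around the circle, and the electric charges $e_a$ are their conjugate momenta. By (\ref{action}) the energy is
\be
E=E_1\sum_ae_a^2,\qquad E_1=\frac{g^2L}{2{\cal V}} ,
\ee
where $E_1$ is the energy of the unit dyon on a single D6-brane.

The allowed charges follow from the unwinding process of \cite{ghm}. Take a membrane wrapped on the world-volume circle and on the circle of $\Sigma_i$, and sweep it along $I_i$. It shrinks away at the nuts, and for $i=0,n$ it is a string brought in from infinity. The process multiplies the wave function by $\exp\big(\I\sum_a(QP)_{ia}\vartheta^a\big)$. If it is performed $N_i\in{\mathbb Z}$ times on each rod, the resulting charges and energy are
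\be\label{spectrum}
e_a=\sum_{i\geq a}\frac{D_i(z_a)}{D_a(z_a)}\,(QN)_i,\qquad
E(N)=E_1\sum_{a=1}^n\Bigg(\sum_{i\geq a}\frac{D_i(z_a)}{D_a(z_a)}\,(QN)_i\Bigg)^2 .
\ee
This completes (ii). By (\ref{pair}) and (\ref{ortho}), $4\pi^2E(N)/E_1$ is the squared norm of the harmonic form with rod values $N$. So (\ref{spectrum}) also gives the Maxwell action of the abelian instantons on $M$, which extends the computation of \cite{bk} to any $n$.

Suppose now that $N\neq0$ and $N_n=0$. Let $j$ be the largest index with $N_j\neq0$. Then $(QN)_{j+1}=N_j$ and all later entries of $QN$ vanish, so $e_{j+1}=N_j$ is a nonzero integer. If instead $N_0=0$, we use the basis $*\omega_a$ and the smallest such index, and find that the $j$-th charge is $N_j$. Therefore
\be\label{gap}
E(N)\geq E_1\qquad\mbox{for all }N\neq0\mbox{ with }N_0N_n=0 .
\ee
Equality holds for $N=(1,0,\dots,0)$ and for $N=(0,\dots,0,1)$. This proves (iii).

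The role of the condition $N_0N_n=0$ depends on the twist. If the $x_i$ are rational with common denominator $q$, then $qN-qN_nx$ is an integer vector with last entry zero. Since $Qx=0$, every nonzero charge then has $E\geq E_1/q^2$. In particular the condition can be dropped for an untwisted end, where $q=1$. If some $x_i$ is irrational, the charges form a group of rank $n+1$ in ${\mathbb R}^n$. Strings from the two ends of the axis can then almost cancel each other, and no bound holds without the condition.

We can also identify the moduli space. The shifts of $\vartheta$ that act trivially on all states with $N_n=0$ are those for which $P\vartheta$ has entries in $2\pi{\mathbb Z}$. The last $n$ rows of $P$ form a triangular matrix with unit diagonal, so the cube $[0,2\pi)^n$ is a fundamental domain. In this sector the circle of \cite{gm} thus becomes a flat $n$-torus. It is made from the same cube as for $n$ BPS branes, and the background enters only through the gluing of the faces.

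Let us look at some special cases. For $d=0$ we have $V^{-1}=1+\sum_a\ell/2r_a$, $\hat y_a=\frac12(1+e^{\I\theta_a})$ and $e_a=N_{a-1}-N_a$. These are the known multi-Taub-NUT results, and $n=1$ is the dyon of \cite{gm}.

For $d=1$, the $D_i$ are the linear pieces of the convex function $1+\sum_a\nu_a|\l-z_a|$, which is familiar from the Hermitian instantons of \cite{bg}. Here $p_i^+$ has slope $x_i$, and (\ref{balance}) gives $b_a\propto(x_a-x_{a-1})^{-1/2}$. For the Kerr dipole, $x=(-1,\beta,1)$ with $0<\beta<1$, and we find
\be\label{kerr}
P_{21}=\frac{\beta}{1+\sqrt{1-\beta^2}},\qquad \frac{E(0,1,0)}{E_1}=1+P_{21}^2=\frac2{1+\sqrt{1-\beta^2}} .
\ee

This can be checked independently. For mass $M_0$ and rotation parameter $j$, put $\sigma=\sqrt{M_0^2+j^2}$. Then $\beta=j/\sigma$ and $\ell=2M_0(M_0+\sigma)/\sigma$. The form with rod values $(0,1,0)$ is $\pm dK_\tau/\ell$, and the Komar integral gives $\|dK_\tau\|^2=16\pi^2\ell M_0$. Hence $E/E_1=4M_0/\ell$, in agreement with (\ref{kerr}). As the brane and antibrane separate, $\beta\to1$ and the energy tends to $2E_1$, one unit for each.

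For the Chen-Teo instanton, $x=(-1,\beta-1,\beta,1)$ with $0<\beta<1$, and the same rule gives
\be
P_{21}=\frac{\sqrt\beta}{1+\sqrt\beta},\qquad
P_{32}=\frac1{1+\sqrt{1-\beta}},\qquad
P_{31}=\frac{\sqrt\beta}{1+\sqrt{1-\beta}}-\frac1{1+\sqrt\beta}.
\ee
The instantons of \cite{ls} with four or more nuts have $d_\pm\geq2$, and require the full determinants (\ref{D}).

The statements about harmonic forms are exact. The energies are those of the collective coordinate approximation, so they neglect the back-reaction of the electric field. The non-supersymmetric backgrounds are unstable saddle points \cite{ozuch}, and many of them are not spin, in which case our results refer to the bosonic field equations only. Within these limits, the dyonic nature of the D6-brane does not rely on supersymmetry. In every toric equilibrium each centre keeps one electric charge and the coupling of an isolated brane, and the other centres affect the spectrum only through the triangular matrix (\ref{periods}).

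\end{document}
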